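# A sharp Harnack inequality for fractional powers of linearized Monge–Ampère operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a nondivergence form operator with measurable coefficients comparable to $(D^2\varphi)^{-1}$, where the Monge–Ampère measure of $\varphi$ is doubling. We prove Harnack and Hölder estimates for $L^sv=f$ with $f\in L^p$ and with constants independent of $s\in(0,1)$. The admissible range of $p$ is sharp in the Euclidean case. Conversely, the Harnack inequality for a single $s$ forces the doubling condition.

## 1. Introduction

### Setting

Let $\varphi\in C^2(\mathbb R^n)$ with $D^2\varphi>0$. Put
$$d\mu=\det D^2\varphi\,dx,\qquad \delta(x,y)=\varphi(y)-\varphi(x)-\nabla\varphi(x)\cdot(y-x).$$
The *sections* are the bounded convex sets $S(x,r)=\{y:\delta(x,y)<r\}$. The doubling condition is
$$\mu(S)\le C_d\,\mu(\tfrac12S)\quad\text{for every section }S,\tag{DC}$$
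where $\frac12S$ is the contraction of $S$ about its center of mass.

Let $\Omega\subset\mathbb R^n$ be open and let $L=-a^{ij}\partial_{ij}$, where $a$ is symmetric, Borel, and
$$\lambda(D^2\varphi)^{-1}\le a\le\Lambda(D^2\varphi)^{-1}\quad\text{in }\Omega,\qquad 0<\lambda\le\Lambda.\tag{1.1}$$
The choice $a=(D^2\varphi)^{-1}$ gives the linearized Monge–Ampère operator $L_\varphi$. The choice $\varphi=|x|^2/2$ gives all uniformly elliptic operators.

Write $\tau_U$ for the exit time from an open set $U$, and $T_A$ for the entrance time into a compact set $A$. An *$L$-diffusion* is a continuous strong Markov process $(X_t,\mathbb P_x)$, with laws Borel in $x$ and killed at $\tau_\Omega$, such that
$$g(X_{t\wedge\tau_U})+\int_0^{t\wedge\tau_U}Lg(X_r)\,dr$$
is a martingale for all $g\in C^2$ and $U\Subset\Omega$.

For continuous $a$ the $L$-diffusion exists and is unique. For Borel $a$ one exists, by Krylov's selection theorem, if $\Omega$ is bounded or $L$ is uniformly elliptic (see [StV]). It need not be unique. We fix any $L$-diffusion, and no constant will depend on this choice.

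For bounded Borel $v$ on $\Omega$ and $0<s<1$, set
$$P_tv(x)=\mathbb E_x[v(X_t);\,t<\tau_\Omega],\qquad L^s_\varepsilon v=\int_\varepsilon^\infty(v-P_tv)\,m(t)\,dt,\qquad m(t)=\frac{s\,t^{-1-s}}{\Gamma(1-s)}.$$
For $f\in L^p_{\rm loc}(U)$, we say that **$L^sv=f$ in $U$** if $v$ is continuous in $U$ and $L^s_\varepsilon v\to f$ in $L^p_{\rm loc}(U)$ as $\varepsilon\to0$.

This includes the solutions considered in [MS] and [SV1]. In those settings $P_t$ is the Dirichlet semigroup of [AS], by the Itô–Krylov formula, and $L^s_\varepsilon v$ converges uniformly for $v\in\operatorname{Dom}(L)$.

### Previous results

For $s=1$, Caffarelli and Gutiérrez [CG] proved the Harnack inequality on sections under an $A_\infty$ condition on $\mu$. Maldonado [M2] proved it for $L_\varphi$ under (DC), and the preprint [M1] states it under (DC) for continuous $a$ satisfying (1.1).

For $0<s<1$, the best results I know in this setting are the following.

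* Maldonado and Stinga [MS] proved Harnack and Hölder estimates for $L_\varphi^sv=f$ under (DC), when $\varphi\in C^3$ and $\Omega$ is a section. Their proof uses the divergence structure of $L_\varphi$.
* Stinga and Vaughan [SV1] proved them for uniformly elliptic $L$ with Hölder coefficients, and later obtained Schauder estimates [SV2]. In [SV1] they leave open the definition of $L^s$, and the Harnack inequality for viscosity solutions, when the coefficients are only measurable.

In both Harnack inequalities $f$ is bounded and the constants depend on $s$. For divergence form operators, and for processes with two-sided heat kernel bounds, see [SZ], [CS] (which allows $L^p$ data) and [CKSV]. Neither structure is available for the class (1.1).

### Results

Under (DC) there are $\nu\in(0,n)$ and $C_\nu$ such that
$$\mu(S(x,R))\le C_\nu(R/r)^\nu\mu(S(x,r)),\qquad 0<r\le R\tag{1.2}$$
(see Section 2). Fix any such pair. If $\det D^2\varphi$ lies between two positive constants, one can take $\nu=n/2$.

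A constant is *structural* if it depends only on $n,\lambda,\Lambda,C_d,\nu,C_\nu$. In particular, it is independent of $s$, $p$ and $\Omega$. Write $S_R=S(x_0,R)$ and
$$\|f\|_{p,U}=\Big(\frac1{\mu(U)}\int_U|f|^p\,d\mu\Big)^{1/p}.$$

**Theorem 1.** *Assume (DC) and (1.1). There are structural constants $C$, $\alpha\in(0,1)$ and $q$, with*
$$q=1\ \text{ if }L=L_\varphi\text{ or }n=1,\qquad 1<q<n\ \text{ otherwise},$$
*for which the following holds. Let $0<s<1$, $q\le p\le\infty$ and $\gamma:=s-\nu/p>0$. Suppose that $L^sv=f$ in $S_{2R}\subset\Omega$, and put*
$$F=\frac s\gamma\,R^s\|f\|_{p,S_{2R}}.$$

*(a) If $v\ge0$ in $\Omega$, then*
$$\sup_{S_R}v\le C\Big(\inf_{S_R}v+F\Big).$$

*(b) For $v$ of any sign and $x,y\in S_R$,*
$$|v(x)-v(y)|\le C\Big(\frac{\delta(x,y)}R\Big)^{\min(\alpha,\gamma)}\Big(\sup_\Omega|v|+F\Big).$$
*If $v\ge0$ in $\Omega$, then $\sup_\Omega|v|$ may be replaced by $\inf_{S_R}v$.*

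The exponent $p=n/s$ is always admissible, and for $p\ge n/s$ we have $s/\gamma\le n/(n-\nu)$. The case $p=\infty$ contains the estimates of [MS] and [SV1] for $L^sv=f$, now uniformly as $s\to0$ and as $s\to1$.

**Theorem 2 (doubling is necessary).** *Do not assume (DC). Let $a$ be continuous and satisfy (1.1) in $\mathbb R^n$, for example $L=L_\varphi$. Suppose that there are $s\in(0,1)$, $K_0>1$ and $C_0$ with the following property. For all $x_0$ and $R$, with $\Omega=S_{2K_0R}$, every nonnegative $v\in C(\overline\Omega)$ that vanishes on $\partial\Omega$ and solves $L^sv=0$ in $S_{K_0R}$ satisfies*
$$\sup_{S_R}v\le C_0\inf_{S_R}v.$$
*Then (DC) holds.*

**Theorem 3 (sharpness in $p$).** *Let $\varphi=|x|^2/2$, $\Omega=\mathbb R^n$, $x_0=0$, $0<s<1$ and $1\le p\le\infty$. Consider the inequality*
$$\sup_{S_1}v\le C\Big(\inf_{S_1}v+\|L^sv\|_{p,S_2}\Big),\qquad v\ge0,\tag{1.3}$$
*with $C$ independent of $v$.*

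*(a) It holds for $L=L_\varphi=-\Delta$ if and only if $p>n/(2s)$.*

*(b) It holds for every uniformly elliptic $L$ if and only if $p>n/(2s)$ and $p\ge n$.*

Thus the new results are:

* the Harnack inequality for $L^s$ in the whole class (1.1), including measurable coefficients;
* unbounded right-hand sides, in a sharp range;
* uniformity in $s$;
* the equivalence of the fractional Harnack inequality with (DC).

The first three go beyond [SV1] even for uniformly elliptic operators. Measurable coefficients are treated through the diffusion; we do not develop a viscosity theory. We do not claim the case $s=1$ as new.

### Method

We replace the Caffarelli–Silvestre extension by a parabolic extension $u(t,x)$. For $v\ge0$ it satisfies $|\partial_tu|\le u/t$, so an *elliptic* Harnack inequality in the original $n$ variables applies to each time slice. This is why the constants do not depend on $s$.

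The kernel of the extension is the classical Dynkin–Lamperti overshoot law, and Lemma 5.1 is a variant of Marchaud's inversion formula. Section 3 follows the scheme of Landis and Krylov–Safonov in probabilistic form (see [B]), with a thin-slab argument in place of the barrier of [CG]. Lemma 4.1 follows the idea of Fabes and Stroock [FS].

## 2. Preliminaries

In Sections 2–6 we assume (DC), and $c,C$ denote positive structural constants.

**Geometry.** We use the following facts from [GH], [G, Chapter 3] and [FM]. The function $\delta$ satisfies a quasi-triangle inequality, $\delta(y,x)\le K\delta(x,y)$ for a structural $K$, and
$$cr^n\le|S(x,r)|\,\mu(S(x,r))\le Cr^n.\tag{2.1}$$
By [MaSe] there are a metric $d$ and a structural $\beta>0$ with $c\delta^\beta\le d\le\delta^\beta$. Fix a structural $\kappa\in(0,1)$ such that
$$\overline{S(y,\kappa r)}\subset S(x,r)\quad\text{whenever }y\in\overline{S(x,\kappa r)}.\tag{2.2}$$

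For $g(t)=\delta(x,x+te)$ we have $tg'-g=\delta(x+te,x)\in[g/K,Kg]$. Integrating gives
$$t^{1+K}\delta(x,x+e)\le\delta(x,x+te)\le t^{1+1/K}\delta(x,x+e),\qquad0\le t\le1.\tag{2.3}$$
Hence $S(x,t^{1+K}R)\subset(1-t)x+tS(x,R)$. Together with (2.1), this gives (1.2) with $\nu=nK/(1+K)$. Together with the convexity of $\delta(x_0,\cdot)$, it gives
$$S(x,cR)\subset S_{3R/2}\quad\text{for }x\in S_R.\tag{2.4}$$

**Exit times.** Let $S=S(x,r)\Subset\Omega$, let $y\in S$, and let $\sigma\le\tau_S$ be a stopping time. Since $n\lambda\le-L\delta(x,\cdot)\le n\Lambda$, optional stopping gives
$$\frac{r-\delta(x,y)}{n\Lambda}\le\mathbb E_y\tau_S\le\frac r{n\lambda},\tag{2.5}$$
$$\mathbb P_x(\sigma=\tau_S)\le\frac{n\Lambda}r\,\mathbb E_x\sigma,\qquad\mathbb P_x(\tau_S\le t)\le\frac{n\Lambda t}r.\tag{2.6}$$
These two estimates do not use (DC).

By (2.2), a path from $x$ to $\partial S$ successively leaves two sections of height $\kappa r$, each time starting from the center. So $\mathbb P_x(\tau_S\le t)\le C(t/r)^2$. This gives the first bound below. The second follows from (2.5) and the Markov property:
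$$\mathbb E_x[r/\tau_S]\le C,\qquad\mathbb P_y(\tau_S>t)\le2e^{-ct/r}.\tag{2.7}$$

**Krylov's estimate** [K, §2.2]. Let $Y$ be a continuous local martingale with $d\langle Y\rangle_t=2b_t\,dt$ that stays in a ball of radius $\rho$ until the stopping time $\tau$. Then
$$\mathbb E\int_0^\tau(\det b_t)^{1/n}|h(Y_t)|\,dt\le C_n\rho\|h\|_{L^n(dx)}.$$

Let $D\Subset\Omega$ be open and convex. By John's lemma, a linear map of determinant one sends $D$ into a ball of radius $C_n|D|^{1/n}$. Apply Krylov's estimate in these coordinates to $h=g\,(\det D^2\varphi)^{1/n}$. We obtain
$$\mathbb E_y\int_0^{\tau_D}|g(X_t)|\,dt\le C|D|^{1/n}\|g\|_{L^n(D,\mu)}.\tag{2.8}$$
For $S=S(x,r)\Subset\Omega$, (2.1) then gives
$$\mathbb E_y\int_0^{\tau_S}|g(X_t)|\,dt\le Cr\|g\|_{n,S}.\tag{2.9}$$

## 3. An elliptic Harnack inequality

The first lemma says that the exit distribution from a section is nondegenerate in every direction.

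**Lemma 3.1.** *There is a structural $c_0\in(0,1)$ with the following property. If $S=S(y,\rho)\Subset\Omega$, $\xi\ne0$ and $W=\max_{z\in\overline S}|\xi\cdot(z-y)|$, then*
$$\mathbb P_y\big(\xi\cdot(X_{\tau_S}-y)\le-c_0W\big)\ge c_0.$$

*Proof.* Assume $|\xi|=1$, and let $D=\{z\in S:|\xi\cdot(z-y)|<\eta W\}$. Let $A$ be the largest area of a slice of $S$ orthogonal to $\xi$. Convexity gives $|S|\ge AW/n$, so $|D|\le2\eta WA\le2n\eta|S|$.

By (2.8) and (2.1), $\mathbb E_y\tau_D\le C\eta^{1/n}\rho$. By (2.6), we can fix a structural $\eta\in(0,1)$ such that $\mathbb P_y(\tau_D<\tau_S)\ge\frac12$.

The martingale $Z_t=\xi\cdot(X_{t\wedge\tau_S}-y)$ therefore satisfies
$$\mathbb E_y|Z_{\tau_S}|\ge\mathbb E_y|Z_{\tau_D}|\ge\eta W/2.$$
It has mean zero, so $\mathbb E_yZ_{\tau_S}^-\ge\eta W/4$. Since $|Z|\le W$, the claim holds with $c_0=\eta/8$. ∎

**Lemma 3.2.** *There are structural $M_0,N\ge1$ such that, if $S(x,M_0r)\Subset\Omega$, $0<\rho\le r$ and $y\in S(x,r)$, then*
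$$\mathbb P_y\big(T_{\overline{S(x,\rho)}}<\tau_{S(x,M_0r)}\big)\ge c(\rho/r)^N.$$

*Proof.* For $y\in S(x,r)\setminus\{x\}$, put
$$\xi=\nabla\varphi(y)-\nabla\varphi(x),\qquad H=\xi\cdot(y-x)=\delta(x,y)+\delta(y,x).$$
Let $\theta=(c_0/2)^K$ and $S=S(y,\theta^{1+1/K}H)$. Then $\overline S\subset S(x,M_0r)$ for a structural $M_0$. By (2.3), $y+\theta(x-y)\in S$. Hence $W\ge\theta H$ in Lemma 3.1.

Now use the identity
$$\delta(x,z)=\delta(x,y)+\delta(y,z)+\xi\cdot(z-y).$$
With probability at least $c_0$,
$$\delta(x,X_{\tau_S})\le\delta(x,y)+\theta H(\theta^{1/K}-c_0)\le(1-c_0\theta/2)\,\delta(x,y).$$
After at most $C(1+\log(r/\rho))$ consecutive such steps the process has entered $\overline{S(x,\rho)}$. The strong Markov property gives the claim. ∎

**Lemma 3.3.** *There is a structural $M_1$ with the following property. Let $U=S(x,M_1r)\Subset\Omega$ and $0<\rho\le r$. If $A\subset S(x,\rho)$ is compact and $\mu(A)\ge\frac13\mu(S(x,\rho))$, then*
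$$h(y):=\mathbb P_y(T_A<\tau_U)\ge c(\rho/r)^N\quad\text{for }y\in S(x,r).$$

*Proof.* We take $M_1$ so large that all sections used below lie in $U$. For compact $A'\subset U$, the strong Markov property gives
$$h(y)\ge\mathbb P_y(T_{A'}<\tau_U)\inf_{A'}h.$$

*Step 1.* There are structural $\varepsilon_1,c_1\in(0,1)$ such that, if $h\ge b$ on a Borel set $E$ and $\mu(S(z,t)\setminus E)\le\varepsilon_1\mu(S(z,t))$, then
$$h\ge c_1b\,(t/t')^N\ \text{ on }S(z,t')\quad\text{whenever }t'\ge t\text{ and }S(z,M_0t')\subset U.\tag{3.1}$$

To see this, choose a compact $A'\subset E\cap S(z,t)$ with $\mu(S(z,t)\setminus A')\le2\varepsilon_1\mu(S(z,t))$. For $y\in\overline{S(z,\kappa t)}$, let $\sigma=T_{A'}\wedge\tau_{S(y,\kappa t)}$. By (2.9) and doubling, $\mathbb E_y\sigma\le C\varepsilon_1^{1/n}t$. For small $\varepsilon_1$, (2.6) gives $\mathbb P_y(T_{A'}<\tau_{S(y,\kappa t)})\ge\frac12$. Thus $h\ge b/2$ on $\overline{S(z,\kappa t)}$, and Lemma 3.2 gives (3.1).

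*Step 2.* Let $I$ be a structural integer, chosen below, and let $t_0=I^{-1/\beta}\rho$. Starting with $E_0=A$, we try to construct Borel sets $E_i$, $i\le I$, such that

* $h\ge c_1^i$ on $E_i$;
* $\mu(E_i)\ge(1+c_2)^i\mu(A)$;
* every point of $E_i$ is within $d$-distance $it_0^\beta$ of $A$.

Here $c_2>0$ will not depend on $I$. The last property gives $E_i\subset S(x,C\rho)$, and hence $\mu(E_i)\le C\mu(A)$, with $C$ independent of $I$.

Given $E_i$ with $i<I$, let $\Theta(z,t)=\mu(S(z,t)\setminus E_i)/\mu(S(z,t))$. If $\Theta(z,t_0)\le\varepsilon_1$ for some $z\in E_i$, then (3.1) with $t=t_0$ and $t'=Cr$ proves the lemma.

Otherwise, note that $\Theta(z,\cdot)$ is continuous, and tends to $0$ at $0$ for almost every $z\in E_i$. For such $z$ choose $t_z<t_0$ with $\Theta(z,t_z)=\varepsilon_1$. Vitali's covering lemma gives a countable disjoint family $\mathcal S$ of these sections $S(z,t_z)$ with $\sum_{S\in\mathcal S}\mu(S)\ge c\mu(E_i)$. By (3.1), the set $E_{i+1}=E_i\cup\bigcup_{S\in\mathcal S}S$ has the three properties, with $c_2=c\varepsilon_1$.

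Choose $I$ with $(1+c_2)^I>C$. Then $E_I$ cannot exist, so the first alternative occurs. ∎

**Proposition 3.4.** *There is a structural $M_2>1$ with the following property. Let $U=S(x,M_2r)\Subset\Omega$, let $w\ge0$ be bounded and Borel on $\overline U$, and let $F_0\ge0$. Suppose that*
$$\mathbb E_y\big[(1+\tau/r)^{-1}w(X_\tau)\big]-F_0\le w(y)\le\mathbb E_y\big[(1+\tau/r)\,w(X_\tau)\big]+F_0\tag{3.2}$$
*for all $y\in U$ and all stopping times $\tau\le\tau_U$. Then*
$$\sup_{S(x,r)}w\le C\Big(\inf_{S(x,r)}w+F_0\Big).$$

*Proof.* By homogeneity it suffices to bound $w$ on $S(x,r)$ when $w(y_*)+F_0\le1$ for some $y_*\in S(x,r)$.

Let $V=\{z:d(x,z)\le2r^\beta\}$. There is a structural $C'\ge1$ such that $y_*\in S(z,C'r)$ for all $z\in V$. Choose $M_2$ so that $S(z,M_1C'r)\subset U$ for all $z\in V$.

Let $z\in V$ and $\rho\le r$, and let $A\subset S(z,\rho)$ be compact with $\mu(A)\ge\frac13\mu(S(z,\rho))$. Take $\tau=T_A\wedge\tau_U$. By (3.2) and Cauchy–Schwarz,
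$$1\ge\frac{\mathbb P_{y_*}(T_A<\tau_U)^2}{\mathbb E_{y_*}[1+\tau/r]}\,\inf_Aw.$$
Lemma 3.3 and (2.5) now give
$$\inf_Aw\le C_1(r/\rho)^{2N}.\tag{3.3}$$

Suppose that $z\in V$ and $H=w(z)\ge H_0$, where $H_0$ is a large structural constant. Define $\rho\le r$ by $C_1(r/\rho)^{2N}=H/4$. By (3.3) and inner regularity, $\{w\ge H/2\}$ occupies at most a third of $S(z,\rho)$. So there is a compact $A\subset S(z,\rho)\cap\{w<H/2\}$ occupying at least a third.

Let $S'=S(z,M_1\rho)$ and $H'=\sup_{\overline{S'}}w\ge H$. By Lemma 3.3, $\mathbb P_z(T_A<\tau_{S'})\ge c_3$ for a structural $c_3\in(0,1)$. The upper bound in (3.2), with $\tau=T_A\wedge\tau_{S'}$, gives
$$H\le c_3H/2+(1-c_3)H'+C(\rho/r)H'+1.$$
For large $H_0$ we have $C\rho/r\le c_3/8$ and $1\le c_3H/8$. Then $H'\ge(1+c_3/4)H$. Hence there is a point $z'$ with
$$w(z')\ge(1+c_3/8)H,\qquad d(z,z')\le Cr^\beta H^{-\beta/(2N)}.$$

If $w\ge H_0$ at some point of $S(x,r)$, iterate this step from there. The total $d$-length of the steps is at most $Cr^\beta H_0^{-\beta/(2N)}$, which is less than $r^\beta$ for large $H_0$. So the points stay in $V$ while the values of $w$ tend to infinity. This contradicts the boundedness of $w$. ∎

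## 4. Potential estimates

**Lemma 4.1.** *Let $n\ge2$. There are structural $q_0\in(1,n)$ and $M_3$ such that, if $S=S(x,r)$ and $U=S(x,M_3r)\Subset\Omega$, then*
$$\mathbb E_y\int_0^{\tau_S}|f(X_t)|\,dt\le Cr\|f\|_{q_0,S}\quad\text{for }y\in S.$$

*Proof.* Put $n'=n/(n-1)$. By (2.9), the measure $E\mapsto\mathbb E_y\int_0^{\tau_U}1_E(X_t)\,dt$ has a density $g\in L^{n'}(U,\mu)$. By (2.5), $\int g\,d\mu\le Cr$.

*A reverse Hölder inequality.* Let $S'=S(z,\rho)$ and $S''=S(z,2\rho)\Subset U$, and let $f\ge0$ vanish outside $S'$. For $y'\in\overline{S'}$, (2.9) and (2.5) give
$$\mathbb E_{y'}\int_0^{\tau_{S''}}f(X_t)\,dt\le C\|f\|_{n,S'}\,\mathbb E_{y'}\tau_{S''}.$$
Sum this over the successive excursions from $\overline{S'}$ to $\partial S''$ before $\tau_U$. We get $\int fg\,d\mu\le C\|f\|_{n,S'}\int_{S''}g\,d\mu$. By duality, $\|g\|_{n',S'}\le C\|g\|_{1,S''}$.

Write $B(z,\rho)$ for $d$-balls. Let $\ell=2r^\beta$ and $B_0=B(x,\ell)$, and choose $M_3$ so that $B_0\Subset U$. For a structural $b\ge1$ we have shown that
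$$\|g\|_{n',B}\le C\|g\|_{1,bB}\quad\text{whenever }bB\subset B_0.\tag{4.1}$$

*Gehring's argument.* Divide $g$ by a constant so that $\|g\|_{1,B_0}=1$. Put
$$\eta(z)=(1-d(x,z)/\ell)_+,\qquad G=\eta^{\nu/\beta}g,\qquad\Phi_z(\rho)=\eta(z)^{\nu/\beta}\|g\|_{1,B(z,\rho)}.$$
By (1.2), there is a structural $t_0\ge1$ with $\Phi_z(\rho)\le t_0$ whenever $z\in B_0$ and $\eta(z)\ell/(10b)\le\rho\le\eta(z)\ell$.

Let $t\ge t_0$. For almost every $z$ with $G(z)>t$, Lebesgue differentiation gives a radius $\rho_z<\eta(z)\ell/(10b)$ such that $\Phi_z(\rho_z)>t\ge\Phi_z(5b\rho_z)$. On $B(z,5\rho_z)$ the function $\eta$ is within a factor $2$ of $\eta(z)$. So for $B=B(z,\rho_z)$, using (4.1),
$$\int_{5B}G^{n'}d\mu\le Ct^{n'}\mu(B),\qquad\int_{B\cap\{G>ct\}}G\,d\mu\ge ct\,\mu(B).$$
Vitali's covering lemma yields
$$\int_{\{G>t\}}G^{n'}d\mu\le Ct^{n'-1}\int_{\{G>ct\}}G\,d\mu.$$

Taking $t=t_0$ shows that $\int G^{n'}d\mu\le C\mu(B_0)$. Next, multiply by $\varepsilon t^{\varepsilon-1}$, where $0<\varepsilon<1$, and integrate over $(t_0,T)$. With $G_T=\min(G,T)$, we get
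$$\int G^{n'}G_T^\varepsilon\,d\mu\le C\mu(B_0)+C\varepsilon\int G^{n'}G_T^\varepsilon\,d\mu.$$
Fix $\varepsilon$ small, absorb the last term, and let $T\to\infty$.

Since $\eta\ge\frac12$ on $S$, undoing the normalization gives
$$\|g\|_{n'+\varepsilon,S}\le C\|g\|_{1,B_0}\le Cr/\mu(S).$$
Hölder's inequality proves the lemma, with $q_0$ the exponent conjugate to $n'+\varepsilon$. ∎

Set $q=1$ if $n=1$ or $L=L_\varphi$, and $q=q_0$ otherwise.

**Proposition 4.2.** *There is a structural $M_4\ge1$ with the following property. Let $U=S(x,r)$ with $S(x,M_4r)\Subset\Omega$, and let $p\ge\max(q,\nu)$. For every nonincreasing $\psi\ge0$ on $(0,\infty)$ and every $y\in U$,*
$$\mathbb E_y\int_0^{\tau_U}\psi(t)|f(X_t)|\,dt\le C\|f\|_{p,U}\int_0^\infty\psi(t)\,(r/t)^{\nu/p}e^{-ct/r}\,dt.$$

*Proof.* We may assume that $f\ge0$ is bounded and vanishes outside $U$. Let $Q_t$ be the semigroup killed on leaving $U$, and put
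$$\mathcal R_t=\frac1t\int_0^\infty e^{-\sigma/t}Q_\sigma\,d\sigma,\qquad\mathcal A_t=\frac1t\int_t^{2t}Q_\sigma\,d\sigma.$$
Comparing the weights in $\sigma$ gives $\mathcal A_tf\le C\mathcal R_tf$ and $\mathcal A_tf\le C\mathcal R_t^nf$.

Let $t\le r$ and $\tau=\tau_{S(y,2n\Lambda t)}$. By (2.6), $\mathbb E_ye^{-\tau/t}\le\frac12+e^{-1}<1$. The strong Markov property gives
$$\mathcal R_tf(y)\le\frac1t\,\mathbb E_y\int_0^\tau f(X_\sigma)\,d\sigma+\big(\tfrac12+e^{-1}\big)\sup_U\mathcal R_tf.$$
Take the supremum in $y$ and absorb the last term. By (2.9), Lemma 4.1 and (1.2),
$$\sup_U\mathcal R_tf\le C(r/t)^{\nu/l}\|f\|_{l,U}\quad\text{for }l=n,\text{ and for }l=q_0\text{ if }n\ge2.\tag{4.2}$$

Suppose that $L=L_\varphi$ and $n\ge2$. By [GT, Theorem 9.15] and the Itô–Krylov formula, $w=\mathcal R_tf$ is the solution in $W^{2,2n}(U)\cap W_0^{1,2n}(U)$ of $w+tLw=f$. The cofactor matrix of $D^2\varphi$ is divergence free in the sense of distributions. So, for functions in this space,
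$$\int_Uw_1Lw_2\,d\mu=\int_Ua\nabla w_1\cdot\nabla w_2\,d\mu.$$
Hence $\mathcal R_t$ is symmetric with respect to $\mu$.

By (4.2), duality and Riesz–Thorin interpolation, $\mathcal R_t$ maps $L^{n/i}$ to $L^{n/(i-1)}$ for $1\le i\le n$, with norm at most $C(r/t)^{\nu/n}$ for the normalized measure on $U$. Composing these maps gives
$$\sup_U\mathcal R_t^nf\le C(r/t)^\nu\|f\|_{1,U}.$$

In all cases, therefore, $\mathcal A_tf\le C(r/t)^{\nu/q}\|f\|_{q,U}$ for $t\le r$. Jensen's inequality $\mathcal A_tf\le(\mathcal A_tf^{p/q})^{q/p}$ lets us replace $q$ by $p$, with $p=\infty$ as a limit.

For $t>r$, (2.7) gives
$$t\mathcal A_tf\le r\sum_{i\ge0}Q_{t+(i-1)r}\mathcal A_rf\le Cre^{-ct/r}\|f\|_{p,U}.$$
Since $\nu\le p$, we conclude that
$$\mathcal A_tf\le C(r/t)^{\nu/p}e^{-ct/r}\|f\|_{p,U}\quad\text{for all }t>0.$$
Multiply by $t\psi(t)$ and sum over $t=2^i$, $i\in\mathbb Z$. The left side dominates $\int_0^\infty\psi(t)Q_tf\,dt$. On the right, use $\sum_i2^i\Psi(2^i)\le2\int_0^\infty\Psi$, valid for nonincreasing $\Psi\ge0$. ∎

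## 5. A parabolic extension

For $t,r>0$ put
$$j(t)=\frac{t^{s-1}}{\Gamma(s)},\qquad k_t(r)=c_s\frac{t^s}{r^s(t+r)},\qquad c_s=\frac1{\Gamma(s)\Gamma(1-s)}.$$
The beta integral and direct differentiation give
$$\int_0^\infty k_t(r)\,dr=1,\qquad|\partial_tk_t|\le\frac{k_t}t,\qquad(\partial_t-\partial_r)k_t(r)=j(t)m(r).\tag{5.1}$$

**Lemma 5.1.** *Let $\omega$ be bounded and Borel on $[0,\infty)$, and put*
$$D_\varepsilon\omega(\sigma)=\int_\varepsilon^\infty(\omega(\sigma)-\omega(\sigma+r))\,m(r)\,dr.$$
*For $t>0$ and $b\ge0$,*
$$\int_0^bj(t+\sigma)D_\varepsilon\omega(\sigma)\,d\sigma=\int_0^\infty\omega(r)k_t(r)\,dr-\int_0^\infty\omega(b+r)k_{t+b}(r)\,dr+\mathcal E,$$
*where $|\mathcal E|\le C(s)(\varepsilon/t)^{1-s}\sup|\omega|$, uniformly in $b$.*

*Proof.* By (5.1), $j(t+\sigma)m(\rho-\sigma)=\frac d{d\sigma}k_{t+\sigma}(\rho-\sigma)$. Fubini's theorem shows that the left side equals
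$$\int_\varepsilon^\infty\omega(r)k_t(r)\,dr-\int_\varepsilon^\infty\omega(b+r)k_{t+b}(r)\,dr+c_s\varepsilon^{-s}J,$$
where
$$J=\int_0^b\omega(\rho)(t+\rho)^{s-1}d\rho-\int_\varepsilon^{b+\varepsilon}\omega(\rho)\frac{(t+\rho-\varepsilon)^s}{t+\rho}\,d\rho.$$
Since $0\le T^s-(T-\varepsilon)^s\le\varepsilon T^{s-1}$ for $T\ge\varepsilon$, we have
$$|J|\le\Big(2+\frac1{1-s}\Big)\varepsilon t^{s-1}\sup|\omega|.$$
Finally, $\int_0^\varepsilon k_T(r)\,dr\le\frac{c_s}{1-s}(\varepsilon/t)^{1-s}$ for $T\ge t$. ∎

Now assume the hypotheses of Theorem 1, with $F<\infty$. Define
$$u(t,y)=\int_0^\infty k_t(r)P_rv(y)\,dr\quad(t>0),\qquad u(0,y)=v(y).$$
Then $|u|\le\sup|v|$. For $y\in S_{2R}$, the function $u(\cdot,y)$ is continuous on $[0,\infty)$. By (5.1),
$$|\partial_tu|\le t^{-1}\sup|v|,\qquad\text{and}\qquad|\partial_tu|\le u/t\ \text{ if }v\ge0\text{ in }\Omega.\tag{5.2}$$

By (2.4), we can fix $\rho_0=cR$ so that $S(x,M_4\rho_0)\subset S_{3R/2}$ for all $x\in S_R$. Let $U=S(x,\rho)$ with $x\in S_R$ and $\rho\le\rho_0$. By (1.2),
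$$\rho^{\nu/p}\|f\|_{p,U}\le CR^{\nu/p}\|f\|_{p,S_{2R}}.$$
Proposition 4.2 then gives, for $y\in U$ and $t>0$,
$$\mathbb E_y\int_0^{\tau_U}j(\sigma)|f(X_\sigma)|\,d\sigma\le CF(\rho/R)^\gamma,\tag{5.3}$$
$$\mathbb E_y\int_0^{\tau_U}\big(j(\sigma)-j(t+\sigma)\big)|f(X_\sigma)|\,d\sigma\le CF(t/R)^\gamma.\tag{5.4}$$

For (5.3) we used $\Gamma(\gamma)/\Gamma(s)\le2s/\gamma$. For (5.4), the function $\psi(\sigma)=j(\sigma)-j(t+\sigma)$ is nonincreasing and is at most $j(\sigma)\min\{1,(1-s)t/\sigma\}$. Hence
$$\int_0^\infty\psi(\sigma)\sigma^{-\nu/p}d\sigma\le\frac{t^\gamma}{\Gamma(s)}\Big(\frac1\gamma+\frac{1-s}{1-\gamma}\Big)\le\frac{4s}\gamma\,t^\gamma.$$

**Lemma 5.2.** *For $U$ as above, $y\in U$, $t\ge0$ and every stopping time $\tau\le\tau_U$,*
$$u(t,y)=\mathbb E_y\,u(t+\tau,X_\tau)+\mathbb E_y\int_0^\tau j(t+\sigma)f(X_\sigma)\,d\sigma.\tag{5.5}$$

*Proof.* Let $t>0$. Apply Lemma 5.1 to each path, with $\omega(\sigma)=v(X_\sigma)1_{\{\sigma<\tau_\Omega\}}$ and $b=\tau$, and take expectations.

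By Fubini's theorem and the Markov property at time $\sigma$, the left side becomes
$$\mathbb E_y\int_0^\tau j(t+\sigma)L^s_\varepsilon v(X_\sigma)\,d\sigma.$$
By the strong Markov property, the right side becomes $u(t,y)-\mathbb E_yu(t+\tau,X_\tau)+o(1)$ as $\varepsilon\to0$.

Proposition 4.2, applied to $L^s_\varepsilon v-f$, lets us pass to the limit on the left. This proves (5.5) for $t>0$. The case $t=0$ follows by dominated convergence and (5.3). ∎

## 6. Proof of Theorem 1

**Part (a).** Fix $x\in S_R$. Let $r=\rho_0/M_2$ and $w=u(r,\cdot)$. Integrating (5.2) gives
$$\min(t/r,r/t)\,w\le u(t,\cdot)\le\max(t/r,r/t)\,w,\qquad t>0.\tag{6.1}$$
By (5.5) at $t=r$, (6.1) and (5.3), the function $w$ satisfies (3.2) with $F_0=CF$. Proposition 3.4 gives
$$\sup_{S(x,r)}w\le C\Big(\inf_{S(x,r)}w+F\Big).\tag{6.2}$$

Let $y\in S(x,\kappa r)$ and $\tau=\tau_{S(y,\kappa r)}$. Then $X_\tau\in S(x,r)$ by (2.2), and $\mathbb E_y[r/\tau+\tau/r]\le C$ by (2.5) and (2.7). So (5.5) and (6.1) give, for $t\ge0$,
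$$u(t,y)\le C(1+t/r)\sup_{S(x,r)}w+CF.$$
Using also Jensen's inequality, they give
$$v(y)\ge\mathbb E_y\big[(r/\tau+\tau/r)^{-1}\big]\inf_{S(x,r)}w-CF\ge c\inf_{S(x,r)}w-CF.$$
Combining these bounds with (6.2), we obtain
$$u(t,y)\le C(1+t/R)\,\big(v(y')+F\big)\qquad\text{for }y,y'\in S(x,\kappa r),\ t\ge0.\tag{6.3}$$

Finally, let $y,z\in S_R$. Divide the segment from $y$ to $z$ into $I$ equal parts, with endpoints $y_0,\dots,y_I\in S_R$. Then
$$\sum_i\delta(y_i,y_{i+1})\le\sum_i\big(\nabla\varphi(y_{i+1})-\nabla\varphi(y_i)\big)\cdot\frac{z-y}I=\frac{\delta(y,z)+\delta(z,y)}I\le\frac{CR}I.$$
For a structural $I$ this is less than $\kappa r$. Applying (6.3) with $t=0$ along the chain proves (a).

**Part (b).** Put $\mathcal N=\sup_\Omega|v|+F$ in general, and $\mathcal N=\inf_{S_R}v+F$ if $v\ge0$. Fix $x\in S_R$. In both cases, (5.2), together with (6.3) and part (a) when $v\ge0$, gives
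$$|v|\le C\mathcal N,\qquad|\partial_tu(t,\cdot)|\le C\mathcal N\Big(\frac1t+\frac1R\Big)\qquad\text{on }S(x,\kappa r).$$

Let $y\in\overline{S(x,\kappa^2r)}$ and $\tau=\tau_{S(y,\kappa^2r)}$. Subtract (5.5) at time $0$ from (5.5) at time $t$. Using (5.4) and $\mathbb E_y[1/\tau]\le C/R$, we get
$$|u(t,y)-v(y)|\le C\mathcal N\big(t/R+(t/R)^\gamma\big),\qquad t>0.\tag{6.4}$$

Let $D=S(x,\rho)$ with $\rho\le\kappa^2r$, and put $h(y)=\mathbb E_yv(X_{\tau_D})$ on $\overline D$. By (5.5) at $t=0$, (6.4), (5.3) and $\mathbb E_y\tau_D\le C\rho$,
$$|v-h|\le C\mathcal N(\rho/R)^\gamma\quad\text{in }D.$$

We have $h(y)=\mathbb E_yh(X_\tau)$ for every stopping time $\tau\le\tau_D$. So Proposition 3.4 applies, with $F_0=0$, to $h-\inf h$ and to $\sup h-h$. It gives
$$\operatorname{osc}_{S(x,\rho/M_2)}h\le\vartheta\operatorname{osc}_{\overline D}h\le\vartheta\operatorname{osc}_Dv$$
for a structural $\vartheta<1$. Thus $O(\rho)=\operatorname{osc}_{S(x,\rho)}v$ satisfies
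$$O(\rho/M_2)\le\vartheta\,O(\rho)+C\mathcal N(\rho/R)^\gamma.$$

Choose $\alpha\in(0,1)$ with $\vartheta M_2^\alpha<1$. The numbers $b_i=M_2^{i\min(\alpha,\gamma)}O(M_2^{-i}\kappa^2r)$ satisfy
$$b_0\le C\mathcal N,\qquad b_{i+1}\le\vartheta M_2^\alpha b_i+C\mathcal N.$$
Hence $b_i\le C\mathcal N$ for all $i$. This proves (b) when $\delta(x,y)<\kappa^2r$. Otherwise (b) follows from $|v|\le C\mathcal N$ on $S_R$. ∎

**Remark (sign-changing solutions).** Suppose that $v\ge0$ only in a neighborhood of $\overline{S_{2R}}\subset\Omega$. By (2.6), the tail $\mathcal T=\int_0^\infty P_tv_-\,m(t)\,dt$ converges uniformly on $S_{2R}$, and $L^sv_+=f-\mathcal T$ there. So part (a) holds with $f-\mathcal T$ in place of $f$.

## 7. Proof of Theorem 2

In this section constants may depend on $n,\lambda,\Lambda,s,K_0,C_0$. From Section 2 we use only (2.5) and (2.6), for the diffusion in $\mathbb R^n$. The idea is to transfer the Harnack inequality to affine functions through $L^{-1}=L^{-(1-s)}L^{-s}$. This factorization is used for Brownian motion in [Gl].

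**Step 1: affine functions.** Let $\Omega=S_{2K_0R}$. Let $\ell$ be affine and positive on $\overline\Omega$, with $\max_{\overline\Omega}\ell=1$. We claim that $\ell(x_0)\ge c$.

Put $b=3\big(1-\delta(x_0,\cdot)/(2K_0R)\big)$. Take $0<\eta<\min(\frac12,\min_{\overline\Omega}\ell)$ and a smooth convex function $\chi$ with $\chi(t)=|t|$ for $|t|\ge\eta$. The smoothed minimum
$$w=\tfrac12\big(\ell+b-\chi(\ell-b)\big)$$
is $C^2$ and concave. It vanishes on $\partial\Omega$, equals $\ell$ near $\overline{S_{K_0R}}$, and satisfies $0\le w\le1$ in $\Omega$.

Therefore $g=Lw$ is continuous, nonnegative, and zero near $\overline{S_{K_0R}}$, and $w=\int_0^\infty P_tg\,dt$. Define
$$v=\int_0^\infty j(t)P_tg\,dt.$$

Approximate $g$ boundedly and pointwise in $\Omega$ by nonnegative $g_i\in C_c^\infty(\Omega\setminus\overline{S_{K_0R}})$, and define $v_i$ in the same way. By [AS, Proposition 4.7], $P_t$ is an exponentially decaying $C_0$-semigroup on the continuous functions vanishing on $\partial\Omega$. Since $g_i\in\operatorname{Dom}(L)$, we have $v_i=L^{-s}g_i\in\operatorname{Dom}(L)$ and $L^sv_i=g_i$. The hypothesis applies to $v_i$. Passing to the pointwise limit gives
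$$\sup_{S_R}v\le C_0\inf_{S_R}v.\tag{7.1}$$

By the beta integral and (2.6),
$$\ell(x_0)=w(x_0)=\frac1{\Gamma(1-s)}\int_0^\infty t^{-s}P_tv(x_0)\,dt\ge cR^{1-s}\inf_{S_R}v.\tag{7.2}$$

Choose $z\in\overline\Omega$ with $\ell(z)=1$, and let $y=x_0+(z-x_0)/(4K_0)$. By convexity $y\in S_R$, and $w(y)=\ell(y)\ge1/(4K_0)$. For $T=16K_0^2R/(n\lambda)$, (2.5) gives
$$P_Tw(y)\le\mathbb P_y(\tau_\Omega>T)\le1/(8K_0).$$
Hence
$$v(y)\ge j(T)\int_0^TP_tg(y)\,dt=j(T)\big(w(y)-P_Tw(y)\big)\ge cR^{s-1}.$$
Together with (7.1) and (7.2), this proves the claim.

**Step 2: geometry.** By Step 1 there is $B>1$ such that $\max_{\overline S}\ell\le B\ell(x)$ for every section $S=S(x,r)$ and every affine $\ell$ that is positive on $\overline S$. If $x+e\in\overline S$, every such $\ell$ is positive at $x-e/B$. By separation, $x-e/B\in\overline S$. Thus
$$\delta(x,x-e/B)\le\delta(x,x+e)\quad\text{for all }x,e.\tag{7.3}$$

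Fix $x,e$ and put $h(t)=\delta(x,x+te)$. For $t>0$, apply (7.3) at the point $x+te$ with the vector $-te$. This gives
$$\int_t^{t+t/B}\big(h'(\sigma)-h'(t)\big)\,d\sigma\le th'(t)-h(t)\le th'(t).$$
Since $h'$ is increasing, $h'\big((1+\frac1{2B})t\big)\le(1+2B)h'(t)$. Iterating gives $h'(2t)\le Ch'(t)$, and integrating gives $h(2)\le C_*h(1)$. In other words,
$$S(x,r/C_*)\subset\tfrac12\big(x+S(x,r)\big).$$

Let $x^*$ be the center of mass of $S=S(x,r)$. By (7.3), $z=x-(x^*-x)/B\in S$, and $x=(x^*+Bz)/(1+B)$. So, with $\theta=1/(2+2B)$,
$$S(x,r/C_*)\subset x^*+(1-\theta)(S-x^*)\quad\text{for all }x,r.$$
By the theorem of Gutiérrez and Huang ([GH]; see also [G, Theorem 3.3.5]), such an inclusion with uniform constants $C_*>1$ and $\theta\in(0,1)$ is equivalent to (DC). ∎

## 8. Proof of Theorem 3

Both "if" statements follow from Theorem 1 with $\nu=n/2$.

**Necessity of $p>n/(2s)$.** Let $L=-\Delta$ and $g\in C_c^\infty(\{|x|<1\})$. Apply (1.3) to $v=\|g\|_\infty\pm g$, with the sign chosen so that $\inf v=0$. This gives
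$$\|g\|_\infty\le C\|(-\Delta)^sg\|_{L^p(\mathbb R^n)}.$$
It is classical that this Sobolev inequality fails for $p\le n/(2s)$. Scaling disproves it for $p<n/(2s)$, and smoothly truncated logarithms disprove it for $p=n/(2s)$.

**Necessity of $p\ge n$ in (b).** Let $1\le p<n$. Choose $1<b<n/p$ and put $\theta=(b-1)/(n-1)$. We use the uniformly elliptic coefficients of Gilbarg–Serrin and Pucci:
$$a(x)=\theta I+(1-\theta)\frac{x\otimes x}{|x|^2}\quad(x\ne0),\qquad a(0)=\frac bnI.$$
They satisfy $\operatorname{tr}a=b$ and $ax\cdot x=|x|^2$. Hence $H_t(x)=t^{-b/2}e^{-|x|^2/(4t)}$ solves $\partial_tH+LH=0$ at every point. By Itô's formula, $P_\sigma H_t=H_{t+\sigma}$ for any $L$-diffusion. Also $P_\sigma1=1$.

For $0<\eta<1<T$, put
$$v(x)=\int_0^Tj(\sigma)\big(H_{\eta+\sigma}(0)-H_{\eta+\sigma}(x)\big)\,d\sigma.$$
This function is bounded, continuous and nonnegative, and $v(0)=0$. The part $\frac12<\sigma<1$ of the integral shows that $v\ge c>0$ on $\{|x|=1\}\subset S_1$, with $c$ independent of $\eta$ and $T$.

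The function $\omega(\sigma)=H_{\eta+\sigma}(x)$ is bounded and Lipschitz, uniformly in $x$. So $D_\varepsilon\omega$ converges uniformly as $\varepsilon\to0$, and so does
$$L^s_\varepsilon v(x)=-\int_0^Tj(\sigma)D_\varepsilon\omega(\sigma)\,d\sigma.$$
Letting $\varepsilon\to0$ and then $t\to0$ in Lemma 5.1, we find
$$L^sv=-H_\eta+\int_0^\infty k_T(r)H_{\eta+T+r}\,dr.$$
Therefore
$$\|L^sv\|_{p,S_2}\le C\eta^{(n/p-b)/2}+T^{-b/2}.$$
The right side tends to $0$ as $\eta\to0$ and $T\to\infty$, so (1.3) fails. ∎

In particular, the exponent $q_0$ of Lemma 4.1 cannot stay away from $n$ as $\Lambda/\lambda\to\infty$.
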